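\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CO{\mathcal O}\def\CM{\mathcal M}\def\CX{\mathcal X}\def\BZ{\mathbb Z}\def\BT{\mathbb T}
\def\fl{\mathfrak l}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\Nm{\mathrm N}\def\Fr{\mathrm{Frob}}\def\Sel{\mathrm{Sel}}\def\Gal{\mathrm{Gal}}
\def\Kum{\mathrm{Kum}}\def\AJ{\mathrm{AJ}}\def\pr{\mathrm{pr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Anticyclotomic Iwasawa theory of Hilbert modular forms\\ without multiplicity one}
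\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the definite case, Xie proved that the characteristic ideal of the anticyclotomic Selmer group of an ordinary Hilbert modular form divides its $p$-adic $L$-function. We give a shorter proof, in which the level-raised forms are allowed to vanish modulo $p$. It uses no form of Ihara's lemma, multiplicity one, freeness of Selmer groups or level lowering, and it needs no hypothesis on the residual ramification away from $p$.
\end{abstract}

Key words: Hilbert modular forms, Heegner points, Selmer groups, main conjecture.

MSC classification code: 11R23

\section*{Introduction}

A main conjecture in Iwasawa theory predicts that a $p$-adic $L$-function generates the characteristic ideal of a dual Selmer group. Euler systems address one half of this prediction, the upper bound for the Selmer group. This paper concerns that half for Hilbert modular forms over anticyclotomic extensions.

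For elliptic curves over $\mathbb Q$ the bound is due to Bertolini and Darmon \cite{BD}. Their method was refined by Pollack and Weston \cite{PW} and carried to higher weight by Chida and Hsieh \cite{CH}. Longo \cite{Longo} and Wang \cite{Wang} treated totally real fields, assuming Ihara's lemma for Shimura curves. Manning and Shotton \cite{MS} proved that lemma for large residual image, and Xie \cite{Xie} obtained Wang's theorem without it. Over $\mathbb Q$ and in weight $2$, Sweeting \cite{Sw} removed the hypotheses on residual ramification by bounding the failure of multiplicity one.

Let $K$ be a CM quadratic extension of a totally real field $F$. Let $f$ be a Hilbert newform over $F$ of even parallel weight $k\ge2$, trivial central character and level $\fn=\fn^+\fn^-$, where $\fn^+$ collects the primes split in $K$. Throughout, $\fn^-$ is square-free and its number of prime factors is congruent to $[F:\mathbb Q]$ modulo $2$. We fix an odd prime $p$, coprime to $\fn D_{K/F}$, such that $f$ is ordinary at all places above $p$.

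A prime $\fp\mid p$ of $F$ determines an anticyclotomic extension $K_\infty/K$ with group $\Gamma\cong\BZ_p^{[F_\fp:\mathbb Q_p]}$. Put $\Lambda=\CO[[\Gamma]]$, where $\CO$ is the coefficient ring. Attached to $f$ are the minimal Selmer group $\Sel(K_\infty,A_f)$, whose dual $\CX$ is a finitely generated $\Lambda$-module, and the $p$-adic $L$-function $L_p(K_\infty,f)=\theta(f)^2\in\Lambda$.

\begin{conj}
The module $\CX$ is torsion, and $L_p(K_\infty,f)$ generates $\mathrm{char}_\Lambda\CX$.
\end{conj}

Our aim is a simpler proof of the following theorem.

\begin{thm}[Xie]\label{thm:xie}
Under the hypotheses $(\mathrm{CR}^+)$, $(\mathrm{PO})$ and $(\fn^+\text{-}\mathrm{DT})$ of \cite{Wang}, the module $\CX$ is torsion and $\mathrm{char}_\Lambda\CX$ divides $L_p(K_\infty,f)$.
\end{thm}

We use only two conditions on the residual representation $\bar\rho_f$.
\begin{itemize}
\item[(Irr)] The group $\bar\rho_f(G_K)$ is absolutely irreducible and contains a scalar other than $1$.
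\item[(NA)] For each place $w\mid p$ of $K$, the group $G_{K_w}$ acts nontrivially on the ordinary quotient of $\bar\rho_f$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume $(\mathrm{Irr})$, $(\mathrm{NA})$ and $\theta(f)\ne0$. Then $\CX$ is torsion and $\mathrm{char}_\Lambda\CX$ divides $\theta(f)^2$.
\end{thm}

In the setting of Theorem \ref{thm:xie} one has $\theta(f)\neq0$ by Hung \cite[Theorem 6.9]{Hung}, an input shared with \cite{Wang,Xie}. Conditions (Irr) and (NA) are checked in Section \ref{ss:galois}, where we also make explicit two conventions that are tacit in those papers. So Theorem \ref{thm:main} implies Theorem \ref{thm:xie}.

\medskip
The method of \cite{BD} passes back and forth between definite and indefinite quaternion algebras. It is normally run with primitive objects: eigenforms that are nonzero modulo the uniformizer $\omega$, and quotients of Tate modules isomorphic to $T_f/\omega^n$. This remains so in recent work such as \cite{LN}. Primitivity is what calls for Ihara's lemma and for a multiplicity one theorem, proved by Taylor--Wiles patching. Xie avoids the former by dividing each new form by a power of $\omega$ and proving a weak symmetry between two auxiliary primes. He still needs multiplicity one and the freeness of certain Selmer groups. For freeness at non-minimal level he runs the whole argument twice, with level lowering and the vanishing of $\mu$-invariants in between.

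Three observations let us omit all of this.

First, an upper bound does not need primitivity. We call a \emph{form} any eigenfunction modulo $\omega^N$ on a Shimura set, and any equivariant map from the Tate module of a Shimura curve to $T_f/\omega^N$. Each reciprocity law then becomes a short construction of a new form from an old one (Propositions \ref{prop:first} and \ref{prop:second}).

Secondly, we bound a Selmer group modulo $\omega^n$ using classes modulo a much higher power $\omega^N$, and we multiply these classes by powers of $\omega$ instead of dividing them. No freeness is needed, and local errors bounded independently of $N$ disappear at no cost. In particular the primes dividing $\fn$ require no geometry.

Thirdly, a length formula of Howard \cite{How} makes one cohomology class per inductive step sufficient. Two auxiliary primes never have to be exchanged.

The classes, the reciprocity laws and the induction on the valuation of a theta element originate in \cite{BD}. The passage to weight $2$ is that of \cite{CH}. The use of \cite{BLR} in place of multiplicity one follows an idea of Nekov\'a\v r \cite{Nek}, who works with one auxiliary prime in weight $2$. We raise the level at Kolyvagin primes, as in \cite{BDJ}, since they are easier to produce than admissible primes. The scalar condition in (Irr) also appears in \cite{Sw}.

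\section*{Notations}

Put $j=(k-2)/2$. Let $E/\mathbb Q_p$ be a finite extension containing the Hecke eigenvalues $a_v(f)$ and all conjugates of $F$; the theorems are insensitive to enlarging it. Its ring of integers is $\CO$, and $\CO_n=\CO/\omega^n$. We write $\ord$ for the $\omega$-adic valuation on $\CO$ or $\CO_n$. Frobenius elements are arithmetic, reciprocity maps send uniformizers to them, and $\epsilon$ is the cyclotomic character.

For an ideal $\mathfrak c$ of $\CO_F$ put $\CO_{\mathfrak c}=\CO_F+\mathfrak c\CO_K$ and $G_{\mathfrak c}=K^\times\backslash\widehat K^\times/\widehat F^\times\widehat\CO_{\mathfrak c}^\times$, viewed as a Galois group over $K$. Then $\Gamma$ is the torsion-free quotient of $\varprojlim G_{\fp^m}$. For a prime $w\nmid p$ of $K$ let $\gamma_w\in\Gamma$ be its Frobenius. If $w$ is not split over $F$, then $\gamma_w=1$. If $w$ is split, then $\gamma_w\ne1$, because $x/\bar x$ is not a root of unity when $x$ generates a power of $w$.

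\section{Galois representations and automorphic forms}

\subsection{The Galois representation and the hypotheses}\label{ss:galois}

Let $V_f$ be the self-dual twist of the representation attached to $f$ \cite{Car2,Wiles}. It has determinant $\epsilon$. At $v\nmid p\fn$ it is unramified, and $\Fr_v$ has trace $a_v(f)\Nm(v)^{-j}$. At $v\mid p\fn^-$ it has a $G_{F_v}$-stable line $V_f^+$ with quotient $V_f^-$, as follows.
\begin{itemize}
\item For $v\mid p$ let $\alpha_v$ be the unit root of the Hecke polynomial and $\beta_v=\alpha_v\Nm(v)^{-j}$. The character $\xi_v$ of $V_f^-$ is $\epsilon^{-j}$ times the unramified character with value $\alpha_v$. On $F_v^\times$ it reads
$\xi_v(y)=\beta_v^{\mathrm{val}(y)}\Nm_{F_v/\mathbb Q_p}(y)^j$.
\item For $v\mid\fn^-$, up to an unramified quadratic twist, $V_f$ is a ramified extension of $E$ by $E(1)$.
\end{itemize}
Fix a stable lattice $T_f$, and put $A_f=V_f/T_f$, $T_{f,n}=T_f/\omega^n$ and $\bar\rho_f=T_{f,1}$. Superscripts $\pm$ denote the induced submodules and quotients.

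Of the hypotheses in Theorem \ref{thm:xie} we need only the following parts. Hypothesis $(\mathrm{CR}^+)$ includes that $p>k+1$ and that $\bar\rho_f$ is irreducible. Hypothesis (PO) says that $a_v(f)^2-1$ is a unit for all $v\mid p$ when $k=2$. Recall also that $\fl\nmid p\fn$ is \emph{admissible} if it is inert in $K$, $\Nm(\fl)^2\not\equiv1\pmod p$, and $\bar\rho_f(\Fr_\fl)$ has trace $\pm(\Nm(\fl)+1)$. The existence of such primes under $(\mathrm{CR}^+)$ is part of \cite[Theorem 7.1.2]{Wang}.

\begin{lem}\label{lem:hyp}
Suppose that $p>k+1$, that $\bar\rho_f$ is irreducible and that $(\mathrm{PO})$ holds.
\begin{enumerate}
\item Condition $(\mathrm{Irr})$ holds if $\bar\rho_f$ is not induced from $K$ and $[F(\mu_p):F]>2$. In particular it holds if one admissible prime exists.
\item Condition $(\mathrm{NA})$ holds if $k=2$, or if $\epsilon^j \bmod p$ is ramified at each $v\mid p$. In particular it holds if $p$ is unramified in $F$.
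\end{enumerate}
\end{lem}

\begin{proof}
(1) Being odd, $\bar\rho_f$ is absolutely irreducible, and it stays so on $G_K$ since it is not induced from $K$. A finite irreducible subgroup of $\mathrm{GL}_2(\overline{\mathbb F}_p)$ without nontrivial scalars contains no Klein four-group, since such a group would contain $-1$. By Dickson's classification it is dihedral, so its determinants are $\pm1$. If $\bar\rho_f(G_K)$ had no nontrivial scalar, then $\bar\rho_f(G_F)$ would either have none or equal $\pm\bar\rho_f(G_K)$. In both cases $\epsilon^2\equiv1\pmod p$, a contradiction. An admissible prime gives an element outside $G_K$ with nonzero trace and with determinant other than $\pm1$, whence the last assertion.

(2) This follows from the description of $\xi_v$, since $K/F$ is unramified above $p$ and $0<j<p-1$ when $k>2$.
\end{proof}

\begin{rem}
The proofs in \cite{Wang} and \cite[Section 2]{Xie} treat both the existence of admissible primes and (NA) as consequences of their hypotheses. This tacitly sets aside some degenerate cases, in which $\bar\rho_f$ is induced from $K$ or $p$ is highly ramified in $F$. We read Theorem \ref{thm:xie} with the same two conventions, and claim nothing in the cases they exclude.
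\end{rem}

\subsection{The theta element of $f$}

We recall the construction of \cite{CH2,Hung}. Let $B\supset K$ be the definite quaternion algebra of discriminant $\fn^-$, and $R\supset\CO_K$ an Eichler order of level $\fn^+$. For $v\mid p$ choose a uniformizer $\varpi_v$ and an $\CO_{F_v}$-basis $(\vartheta,1)$ of $\CO_{K_v}$, and identify $R_v$ with $\mathrm{End}(\CO_{K_v})=M_2(\CO_{F_v})$. Put $\varsigma_v=\mat{\varpi_v}001$. Then $\varsigma_v^m$ carries the lattice $\CO_{K_v}$ to the order of conductor $v^m$.

Let $L_k$ be the module of polynomials over $\CO$ that are homogeneous of degree $k-2$ in each pair of variables $(X_\sigma,Y_\sigma)$, for $\sigma:F\to E$. In multi-index notation, $B_p^\times/F_p^\times$ acts on $L_k\otimes E$ by
\[(uP)(X,Y)=\det(u)^{-j}P((X,Y)u).\]
Let $\pr$ generate the rank one module of $K_p^\times$-invariant linear forms $L_k\to\CO$.

The Jacquet--Langlands transfer of $f$ is a function $f_B:\widehat B^\times/\widehat F^\times\widehat R^\times\to L_k\otimes E$ with $f_B(\gamma b)=\gamma f_B(b)$ for $\gamma\in B^\times$. Its $T_v$-eigenvalue is $a_v(f)\Nm(v)^{-j}$ for $v\nmid\fn$. It is scaled so that the values $b_p^{-1}f_B(b)$ lie in $L_k$ and not all in $\omega L_k$. The \emph{$v$-stabilization} of a function $\Psi$ is $\Psi(b)-\beta_v^{-1}\Psi(b\varsigma_v^{-1})$. If $f_B^{\fp}$ is the $\fp$-stabilization of $f_B$, the elements
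\[\Theta_m=\beta_\fp^{-m}\sum_{a\in G_{\fp^m}}\pr\big(f_B^\fp(a\varsigma_\fp^m)\big)[a]\in\CO[G_{\fp^m}]\]
are compatible for large $m$. The image of their limit in $\Lambda$ is $\theta(f)$. The choices made affect it only by a unit.

\subsection{Forms modulo $\omega^N$}\label{ss:forms}

Fix a continuous character $\varphi:\Gamma\to\CO^\times$, extended to $\Lambda$, and an integer $N\ge1$. Choose $r\ge N$ so large that $\varphi \bmod\omega^N$ factors through $G_{\fp^r}$, and that no root of unity $\zeta\ne1$ with $\zeta+\zeta^{-1}\in F$ satisfies $\zeta+\zeta^{-1}\equiv2\pmod{\fp^r}$. Put
\[\mathfrak c=\prod_{v\mid p}v^r,\qquad G=G_{\mathfrak c},\qquad\varsigma=\prod_{v\mid p}\varsigma_v^r,\qquad
\mathfrak U=\{u\in\widehat R^\times:u_p\equiv\mat a*0a \bmod\mathfrak c\text{ for some }a\}.\]
Writing multiplication in the basis $(\varpi_v^r\vartheta,1)$ shows that $\varsigma^{-1}\widehat\CO_{\mathfrak c}^\times\varsigma\subset\mathfrak U$.

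The second condition on $r$ gives \emph{neatness}: an element of a definite quaternion algebra that has finite order modulo $F^\times$, and is conjugate at $\fp$ into $F_\fp^\times\mathfrak U_\fp$, is central. Indeed the ratio $\zeta$ of its eigenvalues satisfies the forbidden congruence.

\begin{defn}
An \emph{auxiliary prime} is a prime $\fl\nmid p\fn$ of $F$, inert in $K$, such that $\Fr_\fl$ has trace $0$ and determinant $-1$ on $T_{f,N}$, together with a sign $\delta_\fl=\pm1$ and a place of $\overline F$ above $\fl$. We write $T_{f,N}=T^+_{f,N}\oplus T^-_{f,N}$, where $\Fr_\fl$ acts by $-\delta_\fl$ on the first summand and by $\delta_\fl$ on the second. A \emph{level} $\Delta$ is a square-free product of auxiliary primes. It is \emph{even} or \emph{odd} according to the number of factors.
\end{defn}

Let $B_\Delta\supset K$ be the quaternion algebra of discriminant $\fn^-\Delta$ that is definite for even $\Delta$ and split at one fixed real place for odd $\Delta$. Away from $\Delta$ identify $\widehat B_\Delta$ with $\widehat B$, compatibly with $\widehat K$. Let $\mathfrak U_\Delta$ be $\mathfrak U$ away from $\Delta$ and maximal compact at $\Delta$. For even $\Delta$ put
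\[X_\Delta=B_\Delta^\times\backslash\widehat B_\Delta^\times/\widehat F^\times\mathfrak U_\Delta.\]
For odd $\Delta$ let $X_\Delta$ be the Shimura curve over $F$ with complex points
\[B_\Delta^\times\backslash(\mathbb C-\mathbb R)\times\widehat B_\Delta^\times/\widehat F^\times\mathfrak U_\Delta,\]
let $J_\Delta$ be its Jacobian, and put $\CM_\Delta=T_p(J_\Delta)\otimes\CO$.

A double coset $\bigsqcup x_i\mathfrak U_\Delta$ acts on divisors by $[b]\mapsto\sum[bx_i]$, and hence on $J_\Delta$. Let $\BT_\Delta$ be the polynomial ring over $\CO$ on the following commuting operators:
\begin{itemize}
\item $T_v$ for $v\nmid p\fn\Delta$;
\item $U_y$, the double coset of $\mat y001$, for $v\mid p$ and $0\ne y\in\CO_{F_v}$;
\item $w_\fl$, the involution given by a uniformizer of $B_{\Delta,\fl}$, for $\fl\mid\Delta$.
\end{itemize}
Define $\lambda:\BT_\Delta\to\CO_N$ by $\lambda(T_v)=a_v(f)\Nm(v)^{-j}$, $\lambda(U_y)=\xi_v(y)$ and $\lambda(w_\fl)=\delta_\fl$.

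\begin{defn}
A \emph{form of even level} $\Delta$ is a function $g:X_\Delta\to\CO_N$, extended linearly to divisors, with $g\circ h=\lambda(h)g$ for all $h\in\BT_\Delta$. We put
\[\theta(g)=\sum_{a\in G}\varphi(a)g(a\varsigma)\in\CO_N.\]
A \emph{form of odd level} $\Delta$ is an $\CO[G_F]$-linear map $\pi:\CM_\Delta\to T_{f,N}$ with $\pi\circ h=\lambda(h)\pi$ for all $h\in\BT_\Delta$. Neither $g$ nor $\pi$ is required to be nonzero modulo $\omega$.
\end{defn}

From now on (Irr) and (NA) are in force.

\begin{prop}\label{prop:start}
There is a form $g$ of level $1$ with $\theta(g)=\varphi(\theta(f))$ in $\CO_N$, up to a unit.
\end{prop}

\begin{proof}
Let $f^\dagger$ be the stabilization of $f_B$ at all $v\mid p$. It is Iwahori invariant at these places, and $U_yf^\dagger=\beta_v^{\mathrm{val}(y)}f^\dagger$. Put $\mathbf f(b)=b_p^{-1}f^\dagger(b)$. For $P\in L_k$ we have
\begin{equation}\label{eq:act}
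\beta_v^{-1}\varsigma_vP=\xi_v(\varpi_v)^{-1}P(\varpi_vX,Y),\qquad
\beta_v^{-1}\varsigma_v^{-1}P=\xi_v(\varpi_v)^{-1}P(X,\varpi_vY).
\end{equation}
As $\xi_v(\varpi_v)$ is a unit, the second formula shows that $\mathbf f$ takes values in $L_k$. Define
\[g(b)=\pr(Y^{k-2})\cdot\mathbf f(b)(0,1)\bmod\omega^N.\]
For $u=\mat abcd$ we have $(uP)(0,1)=\det(u)^{-j}P(c,d)$. Hence $g$ is $\mathfrak U$-invariant, and $U_y$ multiplies it by $\beta_v^{\mathrm{val}(y)}\Nm_{F_v/\mathbb Q_p}(y)^j=\xi_v(y)$. So $g$ is a form of level $1$. By the first formula of \eqref{eq:act} and the invariance of $\pr$, the element
\[\Theta'=\prod_{v\mid p}\beta_v^{-r}\sum_{a\in G}\pr\big(f^\dagger(a\varsigma)\big)[a]\]
is integral and congruent modulo $\omega^N$ to $\prod_v\xi_v(\varpi_v)^{-r}\sum_a g(a\varsigma)[a]$.

It remains to compare $\Theta'$ with $\Theta_r$. We remove the primes $v\ne\fp$ one at a time. Write $q=\Nm(v)$ and $\beta=\beta_v$. Put $(\eta,s)=(1,[w]+[w]^{-1})$ if $v=w\bar w$ splits, and $(\eta,s)=(-1,0)$ if $v$ is inert. Let $\Sigma_m$ be the sum analogous to $\Theta'$ with conductor $v^m$ at $v$, formed without stabilizing at $v$ and without the power of $\beta$, and projected to conductor prime to $v$. By neatness, raising the conductor from $v^{m-1}$ to $v^m$ multiplies the order of the class group by $h_m$, where $h_1=q-\eta$ and $h_m=q$ for $m>1$. Listing the sublattices of index $q$ in the order of conductor $v^m$ gives
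\[\Sigma_1=(\beta+q/\beta-s)\Sigma_0,\qquad\Sigma_{m+1}=(\beta+q/\beta)\Sigma_m-h_m\Sigma_{m-1}\quad(m\ge1).\]
So the stabilized sum $\beta^{-m}(\Sigma_m-\beta^{-1}h_m\Sigma_{m-1})$ is independent of $m\ge1$, and equals
\[(1-s\beta^{-1}+\eta\beta^{-2})\Sigma_0.\]
Under $\varphi$ the factor in front reduces modulo $\omega$ to $(1-\beta^{-1})(1-\eta\beta^{-1})$. This is $1$ if $k>2$, and is nonzero by (NA) if $k=2$.
\end{proof}

\section{Selmer groups}

The group $\Sel(K_\infty,A_f)$ consists of the classes in $H^1(K_\infty,A_f)$ that are unramified outside $p\fn^-$ and come from the cohomology of $A_f^+$ at the places above $p\fn^-$.

\subsection{Selmer groups of a twist}\label{ss:twist}

Put $M=A_f\otimes\varphi$ and $M_n=M[\omega^n]\cong T_{f,n}\otimes\varphi$. By (Irr) we have $H^1(K,M_n)=H^1(K,M)[\omega^n]$. The element
\[C=\prod_{w\mid\fn}\det(1-\gamma_w\Fr_w\mid V_f^{I_w})\in\Lambda\]
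is nonzero: $\gamma_w\neq1$ for $w\mid\fn^+$, and the factor at $w\mid\fn^-$ is $1\pm\Nm(w)$. We assume that $\varphi$ is \emph{generic}, meaning that $\varphi(C)\ne0$.

Then $H^0(K_w,V_f\otimes\varphi)=0$ for all $w\mid\fn$. Complex conjugation gives the same for $\varphi^{-1}$. By local duality and the Euler characteristic formula all $H^i(K_w,V_f\otimes\varphi)$ vanish, so all $H^i(K_w,M)$ are finite. We may therefore fix an integer $c\geq 0$, \emph{independent of $N$}, such that
\begin{itemize}
\item[(c1)] $\omega^c$ kills $H^1(K_w,M_n)$ for all $w\mid\fn$ and all $n$;
\item[(c2)] for each $v\mid p$, the distinct characters $\xi_v$ and $\epsilon\xi_v^{-1}$ are not congruent modulo $\omega^{c+1}$.
\end{itemize}

At an auxiliary prime $\fl$ the group $G_{K_\fl}$ acts trivially on $M_N$, and $M_n=M_n^+\oplus M_n^-$ for $n\le N$.

\begin{defn}
For $n\le N$ let $S_n(\Delta)\subset H^1(K,M_n)$ be the finite group of classes that vanish in $H^1(K_w,M_n^-)$ for $w\mid p\Delta$, vanish in $H^1(K_w,M)$ for $w\mid\fn$, and are unramified elsewhere. Let $s_n(\Delta)$ be its length.
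\end{defn}

A class with coefficients in $M_n$ satisfies each local condition if and only if its image with coefficients in $M_N$ does. At $p$ this follows from (NA), and elsewhere it is clear. Thus
\begin{equation}\label{eq:cart}
S_n(\Delta)=S_N(\Delta)[\omega^n].
\end{equation}

The representation $\mathrm{Ind}_K^F\varphi$ is orthogonal, so $\mathrm{Ind}_K^FM_n=T_{f,n}\otimes\mathrm{Ind}_K^F\varphi$ has a perfect alternating pairing with values in $\CO_n(1)$. Shapiro's lemma and local duality give a perfect symmetric pairing on each $\bigoplus_{w\mid v}H^1(K_w,M_n)$. Each of our local conditions is its own orthogonal complement. For the unramified condition this is standard. For $v\mid p\Delta$ the condition is the image of the cohomology of the Lagrangian submodule $T_{f,n}^+\otimes\mathrm{Ind}_K^F\varphi$. For $v\mid\fn$ it is the image of $\bigoplus H^0(K_w,M)$, and its complement is the image of $\bigoplus H^1(K_w,T_f\otimes\varphi)$. These agree because $H^1(K_w,V_f\otimes\varphi)=0$.

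\subsection{Adding an auxiliary prime}

Let $\fl$ be auxiliary, and let $\mathcal L\subset H^1(K_\fl,M_n)=\mathrm{Hom}(G_{K_\fl},M_n)$ consist of the classes whose $M_n^-$-component is unramified. For $x\in\mathcal L$ let $v_\fl(x)\in M_n^-$ be the value of that component at Frobenius. Let $\partial_\fl(x)\in M_n^+$ be the value of $x$ at a fixed generator of tame inertia. Since $\Nm(\fl)^2=1$ in $\CO_n$, the map $(v_\fl,\partial_\fl):\mathcal L\to M_n^-\oplus M_n^+\cong\CO_n^2$ is onto. For $\fl\nmid\Delta$, the conditions at $\fl$ defining $S_n(\Delta)$ and $S_n(\Delta\fl)$ are $\ker\partial_\fl$ and $\ker v_\fl$ respectively.

\begin{lem}[{cf.\ \cite[Proposition 2.2.9]{How}}]\label{lem:length}
Let $\fl\nmid\Delta$ and $a=\len v_\fl(S_n(\Delta))$. Then
\[\partial_\fl(S_n(\Delta\fl))=\omega^aM_n^+\qquad\text{and}\qquad s_n(\Delta\fl)=s_n(\Delta)+n-2a.\]
\end{lem}

\begin{proof}
The two kernels are their own complements and have sum $\mathcal L$, so their intersection is $\mathcal L^\perp$. The induced pairing on $\mathcal L/\mathcal L^\perp=\CO_n^2$ is perfect and symmetric with isotropic axes. Hence it is a unit times $xy'+x'y$.

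Let $Z\subset\CO_n^2$ be the image of the Selmer group with condition $\mathcal L$ at $\fl$. Poitou--Tate duality \cite[Theorem 2.3.4]{MR} gives $Z=Z^\perp$. As $Z$ meets the first axis in $\omega^{n-a}\CO_n$, its second projection is $\omega^a\CO_n$. If $(x,\omega^a)\in Z$, isotropy gives $2x\omega^a=0$, so $(x,0)\in Z$. Thus $Z=\omega^{n-a}\CO_n\times\omega^a\CO_n$, which proves the first claim. The intersection of $S_n(\Delta)$ and $S_n(\Delta\fl)$ has colength $a$ in the former and $n-a$ in the latter, which proves the second.
\end{proof}

The next lemma is Kolyvagin's Chebotarev argument.

\begin{lem}\label{lem:cheb}
Let $0\ne x\in H^1(K,M_N)$. There are infinitely many auxiliary primes $\fl$ such that $x$ is unramified at $\fl$ and $v_\fl$ is injective on $\CO x$.
\end{lem}

\begin{proof}
Passing to a multiple, we may assume that $x\in H^1(K,M_1)=H^1(K,T_{f,1})$. Put $L=K(T_{f,N})$. The group $\Gal(L/K)$ contains the Teichm\"uller lift of the scalar in (Irr), so $H^1(L/K,T_{f,1})=0$. Hence $x$ restricts to a nonzero $G_K$-equivariant homomorphism $\psi:G_L\to T_{f,1}$.

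Let $\tau$ be a complex conjugation and $\psi'(\sigma)=\tau\psi(\tau\sigma\tau)$. Choose a sign $\delta$ with $\psi+\delta\psi'\ne0$. This map is $G_K$-equivariant, so its image spans $T_{f,1}$. Choose $\sigma\in G_L$ such that $(\psi+\delta\psi')(\sigma)$ has nonzero component in the $\delta$-eigenspace of $\tau$. That is also the component of $\psi((\tau\sigma)^2)=\psi(\sigma)+\tau\psi'(\sigma)$. Now take $\delta_\fl=\delta$ and any $\fl\nmid p\fn$ that is unramified with Frobenius $\tau\sigma$ in the Galois closure over $F$ of the field cut out by $\psi$.
\end{proof}

\subsection{Control}

\begin{prop}\label{prop:control}
There are coprime nonzero $c_1,c_2\in\Lambda$ such that, for every generic $\varphi$ and $i=1,2$,
\[\len(\CX\otimes_\varphi\CO)\le\sup_ns_n(1)+\ord\varphi(c_i).\]
The same $c_i$ serve after any enlargement of $\CO$.
\end{prop}

\begin{proof}
By (Irr) we have $H^1(K,M)=H^1(K_\infty,M)^\Gamma$. So $\CX\otimes_\varphi\CO$ is dual to the group $S'$ of classes in $H^1(K,M)$ that restrict into $\Sel(K_\infty,A_f)\otimes\varphi$. Such a class is unramified outside $p\fn^-$. It vanishes in $H^1(K_w,M^-)$ for $w\mid p$, since $H^0(K_{\infty,w},M^-)=0$ by (NA).

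It also vanishes at $w\mid\fn^-$. Indeed $w$ splits completely in $K_\infty$. The group $H^1(K_w,A_f^+)$ is divisible, because $H^2(K_w,T_f^+)$ is $\CO$ or $0$. It therefore maps to zero in the finite group $H^1(K_w,A_f)$.

Consequently the kernel of $S'\to\bigoplus_{w\mid\fn^+}M^{I_w}/(\Fr_w-1)$ lies in $\bigcup_nS_n(1)$. Let $Q_w$ be the quotient of $A_f^{I_w}$ by its divisible part; it is finite and generated by two elements. As $\varphi$ is generic, $M^{I_w}/(\Fr_w-1)=(Q_w\otimes\varphi)/(\Fr_w-1)$. Choose $e\ge1$ such that $p^e$ and $\Fr_w^e-1$ kill every $Q_w$. The last module is then killed by $p^e$ and by $\varphi(\gamma_w^e-1)$. We take
\[c_1=\prod_{w\mid\fn^+}p^{2e},\qquad c_2=\prod_{w\mid\fn^+}(\gamma_w^e-1)^2.\]
They are coprime because $\gamma_w^e\neq1$.
\end{proof}

\section{Heegner points and reciprocity laws}

\subsection{Shimura curves}

Let $\Delta$ be odd, and write $X$, $J$, $\CM$ for $X_\Delta$, $J_\Delta$, $\CM_\Delta$. Let $\Kum:J(L)\otimes\CO\to H^1(L,\CM)$ be the Kummer map over a field $L$. We use the following classical facts, none of which depends on a hypothesis on $\bar\rho_f$. For (G1)--(G3) see \cite{Car1,CV,Zhang}. For (G4) and (G5), the theorems of \v Cerednik--Drinfeld, Raynaud and Grothendieck, see \cite[Section 1]{Nek}, \cite[Section 9.6]{Neron} and \cite[Expos\'e IX]{SGA}.

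\begin{itemize}
\item[(G1)] Let $H/K$ be the class field with group $G$. For a suitable one $z$ of the two fixed points of $K^\times$, the points $P(a)=[z,a\varsigma]$, $a\in G$, are defined over $H$, and $P(a)$ is the conjugate of $P(1)$ by $a$. Auxiliary primes split completely in $H/K$.

\item[(G2)] At $v\nmid p\fn\Delta$ the curve has good reduction, and $\Fr_v^2-T_v\Fr_v+\Nm(v)=0$ on $\CM$.

\item[(G3)] Let $\fl\nmid\Delta$ be auxiliary. The supersingular points modulo $\fl$ are identified with $X_{\Delta\fl}$, compatibly with the Hecke operators away from $\fl$, and $\Fr_\fl$ acts on them as $w_\fl$. The point $P(a)$ reduces to $[a_0a\varsigma]$, with $a_0\in G$ independent of $a$.

\item[(G4)] Let $\fl\mid\Delta$. Over $\CO_{K_\fl}$ the curve has a semistable model, which is regular by neatness. The vertex set of its dual graph is $X_{\Delta/\fl}\times\BZ/2$, compatibly with the Hecke operators away from $\fl$. The neighbours of $(x,i)$ add up to $(T_\fl x,i+1)$, and $w_\fl(x,i)=(x,i+1)$. The point $P(a)$ reduces to the component $([a_0a\varsigma],i_0)$, with $a_0$ and $i_0$ independent of $a$. The component group $\Phi$ of $J$ is the group of divisors on the vertices, of degree zero on each connected component, modulo the elements $(\Nm(\fl)+1)(x,i)-(T_\fl x,i+1)$. Specialization $J(K_\fl)\to\Phi$ is induced by reduction of points.

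\item[(G5)] For $\fl\mid\Delta$, the toric part $\CM^t\subset\CM$ and the quotient $\CM/\CM^t$ are unramified, and $w_\fl\Fr_\fl$ acts on them by $\Nm(\fl)$ and $1$ respectively. Kummer classes over $K_\fl$ come from $H^1(K_\fl,\CM^t)$. There is an equivariant exact sequence
\[0\to\Phi\otimes\CO\to H^1(I_\fl,\CM)\to(\CM/\CM^t)(-1)\to0,\]
whose first term is the image of $H^1(I_\fl,\CM^t)=\CM^t(-1)$. The restriction of $\Kum(y)$ to $I_\fl$ is the specialization of $y$.
\end{itemize}

We also need the structure at $p$. Let $\CM'$ be the localization of $\CM$ at the maximal ideal $\lambda^{-1}(\omega\CO_N)$. It is a direct summand through which every form factors, and the $U_y$ are invertible on it.

\begin{itemize}
\item[(G6)] For $v\mid p$ there is an exact sequence $0\to\CM^+\to\CM'\to\CM^-\to0$ of $\CO$-free $\BT_\Delta[G_{F_v}]$-modules. The Galois action on $\CM^\pm$ is abelian, and $0\neq y\in\CO_{F_v}$ acts by $U_y$ on $\CM^-$ and by $\epsilon(y)U_y^{-1}$ on $\CM^+$. Kummer classes over a finite extension $L/F_v$ become unramified in $H^1(L,\CM^-\otimes E)$.
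\end{itemize}

Indeed $\CM'\otimes\overline{\mathbb Q}_p$ is a sum of representations attached to nearly ordinary forms of weight $2$ and trivial central character. Each has such a filtration \cite{Wiles,Hida}, and we intersect it with $\CM'$. Kummer classes lie in $H^1_f$ \cite[Section 3]{BK}. For $\CM^-\otimes E$ this is the unramified subgroup, since inertia acts through a finite quotient.

\subsection{The cohomology classes}

The geometric components of $X$ form a quotient of $\widehat F^\times$ killed by $2$. The free $\CO$-module on them is thus a sum of lines on which $T_v$ acts by $\nu(v)(\Nm(v)+1)$, for characters $\nu$ with $\nu^2=1$. Since $\bar\rho_f$ is irreducible, each of these systems differs from $\lambda$ modulo $\omega$ at infinitely many $v$. So some polynomial $h_0$ in the $T_v$ kills this module and has $\lambda(h_0)=1$. It can be chosen to avoid any finite set of $v$.

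For a form $\pi$ of level $\Delta$ and a point $P\in X(L)$ put
\[\AJ_\pi(P)=\pi\big(\Kum(h_0P)\big)\in H^1(L,T_{f,N}),\]
and likewise for $L$-rational divisors. Comparing two choices of $h_0$ with their product shows that the choice is immaterial. Clearly $\AJ_\pi\circ h=\lambda(h)\AJ_\pi$. Since $M_N=T_{f,N}$ as $G_H$-modules, we may define
\[\kappa(\pi)=\mathrm{cores}_{H/K}\AJ_\pi(P(1))\in H^1(K,M_N).\]
By (G1),
\begin{equation}\label{eq:res}
\mathrm{res}_{H}\,\kappa(\pi)=\sum_{a\in G}\varphi(a)\AJ_\pi(P(a)).
\end{equation}

\begin{prop}\label{prop:local}
The class $\omega^c\kappa(\pi)$ lies in $S_N(\Delta)$.
\end{prop}

\begin{proof}
At $w\mid\fn$ it vanishes by (c1). At $w\nmid p\fn\Delta$ it is unramified by \eqref{eq:res} and good reduction. For $\fl\mid\Delta$, (G5) shows that $\Fr_\fl$ acts on $\pi(\CM^t)$ by $\delta_\fl\Nm(\fl)=-\delta_\fl$. Hence $\pi(\CM^t)\subset T_{f,N}^+$, and the condition at $\fl$ follows from \eqref{eq:res}.

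Let $w\mid v\mid p$. By (G6), $G_{F_v}$ acts on $\pi(\CM^+)$ by $\epsilon\xi_v^{-1}$, while it acts on $T_{f,N}^-$ by $\xi_v$. By (c2), $\omega^c\pi$ therefore induces a map $\CM^-\to T_{f,N}^-$. The field $K_w^{\mathrm{ab}}$ contains $H$ and all unramified extensions, and its absolute Galois group acts trivially on the torsion-free module $\CM^-$. So by (G6) the Kummer classes of points of $J(H)$ vanish in $H^1(K_w^{\mathrm{ab}},\CM^-)$. By \eqref{eq:res}, the image of $\omega^c\kappa(\pi)$ in $H^1(K_w,M_N^-)$ is inflated from $H^1(K_w^{\mathrm{ab}}/K_w,M_N^-)$. This group is zero: the Galois group is abelian, and by (NA) one of its elements acts by a scalar not congruent to $1$.
\end{proof}

\subsection{The two reciprocity laws}

We identify $M_N^\pm$ with $\CO_N$ by choosing bases. The following lemma takes the place of multiplicity one.

\begin{lem}\label{lem:blr}
Let $D$ be a finite continuous $\CO_N[G_F]$-module killed by $\sigma^2-\mathrm{tr}(\sigma|T_f)\sigma+\epsilon(\sigma)$ for all $\sigma\in G_F$. Then $D\cong T_{f,N}\otimes W$ for an $\CO_N$-module $W$ with trivial action.
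\end{lem}

\begin{proof}
Take a finite quotient of $G_F$ acting on both $D$ and $T_{f,N}$. Let $\mathcal A$ be the quotient of its group algebra over $\CO_N$ by the two-sided ideal generated by these elements. As $\bar\rho_f$ is absolutely irreducible, the theorem of Boston, Lenstra and Ribet \cite{BLR} says that every $\mathcal A/\omega$-module is a sum of copies of $\bar\rho_f$. That is, $\mathcal A/\omega=\mathrm{End}(T_{f,1})$. By Nakayama's lemma, $\mathcal A$ is spanned by four elements and surjects onto $\mathrm{End}(T_{f,N})$. So $\mathcal A=\mathrm{End}(T_{f,N})$, and every module over this matrix algebra has the stated shape.
\end{proof}

\begin{prop}[First Reciprocity Law]\label{prop:first}
Let $g$ be a form of even level $\Delta$, and let $\fl\nmid\Delta$ be auxiliary. There is a form $\pi$ of level $\Delta\fl$ with $\partial_\fl\kappa(\pi)=\theta(g)$ up to a unit.
\end{prop}

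\begin{proof}
Let $\CM=\CM_{\Delta\fl}$ and $\mathcal I=\ker\lambda\subset\BT_{\Delta\fl}$. By (G2) and Chebotarev's theorem, Lemma \ref{lem:blr} applies and gives $\CM/\mathcal I=T_{f,N}\otimes W$. The functor $H^1(I_\fl,-)$ is a twist of the functor of coinvariants, so
\[H^1(I_\fl,\CM)/\mathcal I=T_{f,N}(-1)\otimes W.\]
The operator $w_\fl\Fr_\fl$ acts on the outer terms of the sequence in (G5) by $1$ and $\Nm(\fl)^{-1}$. These are distinct modulo $p$, so $\Phi\otimes\CO$ is the direct summand on which it acts by $1$. Reducing modulo $\mathcal I$, we obtain
\[(\Phi\otimes\CO)/\mathcal I=T_{f,N}^+(-1)\otimes W\cong W.\]

Put $\tilde g(x,i)=\delta_\fl^ig(x)$. This function on the vertices kills the relations in (G4), because $\Nm(\fl)+1$ and $\lambda(T_\fl)$ vanish in $\CO_N$. It is an eigenfunction of $\BT_{\Delta\fl}$ with character $\lambda$. Hence it defines a linear form $\tilde g:W\to\CO_N$. Let $\pi$ be the composite
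\[\CM\longrightarrow T_{f,N}\otimes W\xrightarrow{1\otimes\tilde g}T_{f,N}.\]
This is a form of level $\Delta\fl$. By (G4) and (G5), $\partial_\fl\AJ_\pi(P(a))$ equals $\tilde g([a_0a\varsigma],i_0)=\pm g(a_0a\varsigma)$, up to a unit independent of $a$. Now apply \eqref{eq:res}.
\end{proof}

\begin{prop}[Second Reciprocity Law]\label{prop:second}
Let $\pi$ be a form of odd level $\Delta$, and let $\fl\nmid\Delta$ be auxiliary. There is a form $g$ of level $\Delta\fl$ with $v_\fl\kappa(\pi)=\theta(g)$ up to a unit.
\end{prop}

\begin{proof}
Choose $h_0$ not involving $T_\fl$. By (G3), each $x\in X_{\Delta\fl}$ is a point of the special fibre of $X_\Delta$ over the residue field of $K_\fl$. The formula for $\AJ_\pi$, applied over that field, gives an unramified class $\AJ_\pi(x)\in H^1(K_\fl,T_{f,N})$. Put
\[g(x)=v_\fl\AJ_\pi(x).\]
The operators away from $\fl$ act on $g$ through $\lambda$. Also $g(w_\fl x)=g(\Fr_\fl x)=\delta_\fl g(x)$, since $\Fr_\fl$ acts on $T_{f,N}^-$ by $\delta_\fl$. So $g$ is a form of level $\Delta\fl$. The Kummer map commutes with reduction, so $v_\fl\AJ_\pi(P(a))=g(a_0a\varsigma)$. Now apply \eqref{eq:res}.
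\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{thm}\label{thm:bound}
Let $\varphi$ be generic and $n\ge1$. Let $g$ be a form of even level $\Delta$ such that $t=\ord\theta(g)$ satisfies $t+n+c\le N$. Then $s_n(\Delta)\le2t$.
\end{thm}

\begin{proof}
We use induction on $t$, and may suppose that $S_n(\Delta)\ne0$. By Lemma \ref{lem:cheb} there is an auxiliary prime $\fl_1\nmid\Delta$ with $a=\len v_{\fl_1}(S_n(\Delta))\ge1$. Proposition \ref{prop:first} gives a form $\pi$ of level $\Delta\fl_1$ whose class $\kappa=\kappa(\pi)$ has $\ord\partial_{\fl_1}\kappa=t$. Define $e$ by $\CO\kappa\cong\CO_{N-e}$. Then $e\le t$.

Consider $x=\omega^{N-e-n}\kappa$. It is killed by $\omega^n$, and $N-e-n\ge c$. So $x\in S_n(\Delta\fl_1)$ by Proposition \ref{prop:local} and \eqref{eq:cart}. Its residue $\partial_{\fl_1}x$ generates $\omega^{t-e}M_n^+$. Since $a\le n$, Lemma \ref{lem:length} gives
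\begin{equation}\label{eq:gain}
e+a\le t.
\end{equation}
In particular $e<t$. For $t=0$ this is a contradiction, which starts the induction.

By Lemma \ref{lem:cheb} there is an auxiliary prime $\fl_2\nmid\Delta\fl_1$ with $\ord v_{\fl_2}\kappa=e$. Proposition \ref{prop:second} gives a form $g'$ of level $\Delta\fl_1\fl_2$ with $\ord\theta(g')=e$. By induction $s_n(\Delta\fl_1\fl_2)\le2e$. Applying Lemma \ref{lem:length} at $\fl_1$ and at $\fl_2$, and then \eqref{eq:gain}, we find
\[s_n(\Delta)=s_n(\Delta\fl_1)-n+2a\le s_n(\Delta\fl_1\fl_2)+2a\le2e+2a\le2t.\qedhere\]
\end{proof}

To return to $\Lambda$ we use a standard criterion (compare \cite[Lemma 6.11]{CH}).

\begin{lem}\label{lem:div}
Let $b,b',b''\in\Lambda$ be nonzero. Suppose that $|\varphi(b')|\le|\varphi(b)|$ for every character $\varphi$ of $\Gamma$, with values in a finite extension of $E$, such that $\varphi(b'')\ne0$. Then $b$ divides $b'$.
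\end{lem}

\begin{proof}
The ring $\Lambda\cong\CO[[x_1,\dots,x_d]]$ is factorial. Cancelling the greatest common divisor of $b$ and $b'$ and absorbing it into $b''$, we may assume that $b$ and $b'$ are coprime. Suppose that $b$ has a prime factor $P$. By continuity, $|\varphi(b')|\le|\varphi(P)|$ for all $\varphi$.

If $P$ is not associate to $\omega$, some $\varphi$ kills $P$ but not $b'$, because $\Lambda[1/p]$ is a Jacobson ring whose residue fields at maximal ideals are finite over $E$. This is a contradiction. If $P=\omega$, choose positive integers $n_i$ with $b'(x^{n_1},\dots,x^{n_d})\not\equiv0\pmod\omega$. Evaluating at an algebraic $x$ with $|x|<1$ close to $1$ gives $|\varphi(b')|>|\omega|$, again a contradiction. So $b$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be any character with $\varphi(C\theta(f))\ne0$, and enlarge $\CO$ to contain its values. Put $t=\ord\varphi(\theta(f))$ and choose $c$ as in Section \ref{ss:twist}. Given $n$, take $N=t+n+c$. The group $S_n(1)$ does not depend on $N$, and Proposition \ref{prop:start} and Theorem \ref{thm:bound} give $s_n(1)\le2t$. By Proposition \ref{prop:control},
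\[\len(\CX\otimes_\varphi\CO)\le\ord\varphi\big(c_i\,\theta(f)^2\big)\qquad(i=1,2).\]
For $i=1$ the right side is finite. Hence the Fitting ideal of $\CX$ is nonzero, and $\CX$ is torsion.

Let $b$ generate $\mathrm{char}_\Lambda\CX$. The Fitting ideal is contained in $(b)$ and commutes with base change, so $\ord\varphi(b)\le\len(\CX\otimes_\varphi\CO)$. By Lemma \ref{lem:div}, $b$ divides both $c_1\theta(f)^2$ and $c_2\theta(f)^2$. Since $c_1$ and $c_2$ are coprime, $b$ divides $\theta(f)^2$.
\end{proof}

\end{document}
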